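\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\T}{\mathscr T}
\newcommand{\f}{\mathsf f}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\mathrm d}

\title{Sharp Local Limits for Dynamical Inhomogeneous\\ Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dort and Jacob proved that a dynamical inhomogeneous random graph with graphical kernels converges locally in probability to a growth-and-segmentation Poisson--Galton--Watson tree. We determine when this convergence holds and how far it reaches. For almost everywhere continuous kernels with a locally finite limit, it holds if and only if the probability that the root stays isolated for one unit of time has the correct limit. The kernels need not be integrable, and deviations are then exponentially unlikely. For independent types, the balls converge in total variation for arbitrary measurable kernels with a locally finite limit. For positive finite-type kernels off criticality, we find the total variation distance between ball and tree up to constant factors, for all radii and all times. As an application, we prove the conjecture of Dort and Jacob that the contact process is metastable exactly when it survives on the limiting tree.
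\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivations}

Seen from a typical vertex, a sparse random graph with independent edges resembles a branching process. The local weak convergence of Benjamini and Schramm \cite{BS} makes this precise. Dort and Jacob \cite{DJ} carried the notion over to graphs whose edges are resampled as time passes. Their \textbf{dynamical ball} of radius $d$ records the vertices that the root can reach by time-respecting paths of at most $d$ steps, together with the evolution of the edges between them.

Their main result \cite[Theorem 5.1]{DJ} identifies the local limit of the dynamical inhomogeneous random graph as a \textbf{growth-and-segmentation tree}. It assumes that the kernels are graphical, which includes two integrability conditions. For finitely many types they also bound the probability that ball and tree fail to be coupled \cite[Theorem 5.4]{DJ}. Both statements give sufficient conditions only, and one may ask:
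\begin{center}\itshape
For which kernels does the convergence hold? Up to which radius and which time can the ball be replaced by the tree, and with what error?
\end{center}

Consider \textbf{dynamical percolation}, in which each pair among $n$ vertices is resampled at rate $1$ and is open with probability $\kappa/n$. The error bound of \cite{DJ} is then $34(1+\kappa+\kappa t)^{2d+1}/n$. The true order is as follows.

\begin{prop}[Theorem \ref{thm:sharp} for dynamical percolation]
Let $\kappa>0$, $\kappa\ne1$. Up to factors depending only on $\kappa$, the total variation distance between the ball of radius $d\ge1$ on $[0,t]$ and its limit is
\[
1\wedge\Big(1+\frac td\Big)\frac{m^2}{n},\qquad\text{where}\quad m=\sum_{j=0}^d\kappa^j\sum_{i=0}^j\binom ji\frac{t^i}{i!}.
\]
\end{prop}

For instance, if $\kappa>1$ and $t$ is fixed, the coupling extends to a radius asymptotic to $\log n/(2\log\kappa)$, whereas the earlier bound stops at $\log n/(2\log(1+\kappa+\kappa t))$. Corollary \ref{cor:perc} locates the threshold to within a bounded window.

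For general kernels, Theorem \ref{thm:iff} replaces graphicality by a condition that is necessary as well as sufficient, and gives exponential concentration. The estimate behind this concentration allows us to follow the contact process for an exponentially long time, and thereby to prove \cite[Conjecture 8.2]{DJ}.

\subsection{Relation with other Works}

The static model is that of Bollob\'as, Janson and Riordan \cite{BJR}; see \cite{vdH} for its local limit. Milewska, van der Hofstad and Zwart \cite{MHZ} develop other notions of dynamic local convergence, on fixed time intervals, and apply them to SIR epidemics. We know of no earlier necessary and sufficient condition, or lower bound on the coupling error, for the model of \cite{DJ}.

Upper bounds for static multitype balls of logarithmic radius appear in \cite[Proposition 31]{BLM}, and Ball and Donnelly \cite{BD} determined how long an epidemic can be coupled to a branching process. We compare likelihoods instead of coupling step by step. This idea was used by Barbour and Utev \cite{BU} for the Reed--Frost epidemic and by Riordan and Wormald \cite{RW} for static neighbourhoods.

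The contact process on dynamical scale-free graphs was studied by Jacob, Linker and M\"orters \cite{JLM}. In \cite[Theorem 8.1]{DJ}, the metastable density is identified in the regime where extinction is slow at every infection rate. Exponential survival above the threshold of the limit is known for static configuration models \cite{NNS}, and for regular graphs with edge switching \cite{SOV}. For static graphs, Jahnel, L\"uchtrath and M\"onch \cite{JaLM} showed that the limiting survival probability bounds the density from above, and that extinction on the limit rules out exponential survival. Section \ref{sec:ext} adapts their arguments. Our main work on the conjecture lies in the opposite direction.

\subsection{Organisation of the Paper}

Section \ref{sec:model} recalls the model and its limit. The main results are stated in Section \ref{sec:results} and proved in Section \ref{sec:proofs}. Section \ref{sec:cp} treats the contact process. The Appendix contains a lemma on sparse graphs with independent edges.

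\subsection*{Notations}

We put $V_n=\{1,\dots,n\}$ and write $o_n$ for a uniform vertex. The letters $c,C$ denote positive constants, independent of $n$, which may change from line to line. We write $a\asymp b$ for $cb\le a\le Cb$, and \emph{w.h.p.}\ for ``with probability tending to one''.

\section{Dynamical Inhomogeneous Random Graphs and their Limit}\label{sec:model}

\subsection{The Graph and its Balls}

Let $S$ be a separable metric space with a Borel probability measure $\mu$. Vertex $v\in V_n$ has a \textbf{type} $x_v=x_v^{(n)}\in S$. Unless stated otherwise the types are deterministic, and $\nu_n=\frac1n\sum_v\delta_{x_v}$ converges weakly to $\mu$. Let $\kappa,\beta:S^2\to[0,\infty)$ be symmetric and measurable, and set
\[
p_{uv}=\frac{\kappa(x_u,x_v)}n\wedge1,\qquad \beta_{uv}=\beta(x_u,x_v),\qquad h=\kappa(1+\beta),\qquad D(x)=\int h(x,y)\,\mu(\de y).
\]
In $G^n$, distinct pairs evolve independently. The pair $uv$ is updated at rate $\beta_{uv}$. At time $0$ and at each update it is declared open with probability $p_{uv}$. This process is stationary and reversible.

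A path is \textbf{time-respecting} if its successive edges are open at nondecreasing times. At time $s$, the \textbf{ball} of radius $d$ around $v$ consists of the vertices reached from $v$ during $[0,s]$ by such paths of length at most $d$, with their types and all edges between them that are open at time $s$. We write $B^{d,t}_n(v)$ for this process on $[0,t]$, taken up to root-preserving isomorphisms that do not depend on time. It determines the balls with smaller $d$ and $t$.

\subsection{The Growth-and-Segmentation Tree}

The limit $\T$, called $GSMPGW(\kappa,\beta)$ in \cite{DJ}, is built as follows. The root is born at time $0$ and its type has law $\mu$. The types and birth times of the children of a vertex $u$ born at time $b_u$ form a Poisson process with intensity
\[
\kappa(x_u,y)\,\mu(\de y)\big[\delta_{b_u}(\de s)+\beta(x_u,y)\1_{\{s>b_u\}}\de s\big].
\]
The edge to a child $v$ is open from $b_v$ for an exponential time of rate $\beta(x_u,x_v)$, and is closed forever afterwards. The ball $\T^{d,t}$ is the part of depth at most $d$ observed on $[0,t]$. All these balls are almost surely finite if and only if $D<\infty$ $\mu$-a.e.

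\subsection{Local Convergence}

In the topology of \cite{DJ}, rooted dynamical graphs converge if, for all $d$ and $t$, their balls are eventually isomorphic to the limiting ball through maps that move the types by vanishing amounts. We say that $G^n$ converges \textbf{locally weakly} if $\E f(G^n,o_n)\to\E f(\T)$ for every bounded continuous measurable $f$. It converges \textbf{locally in probability} if $\frac1n\sum_vf(G^n,v)\to\E f(\T)$ in probability for every such $f$.

We say that the \textbf{coupling property} holds if, for all $k,d,t$ and $\eps>0$, the balls around $k$ independent uniform roots can be coupled with $k$ independent copies of $\T^{d,t}$ so that w.h.p.\ they are isomorphic, with corresponding types within distance $\eps$. This implies local convergence in probability \cite[Lemma 3.10 and Remark 3.11]{DJ}. A \textbf{local test function} is a bounded measurable function of a ball with fixed $d$ and $t$ that is continuous in the types.

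\section{Main Results}\label{sec:results}

For $u\in V_n$ put
\[
R_{n,M}(u)=\frac1n\sum_{v\ne u}h(x_u,x_v)\1_{\{h(x_u,x_v)>M\}}.
\]

\begin{thm}[Criterion for local convergence]\label{thm:iff}
Suppose that $\kappa$ and $\beta$ are continuous $\mu\otimes\mu$-a.e.\ and that $D<\infty$ $\mu$-a.e. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $G^n$ converges locally in probability to $\T$.
\item $G^n$ converges locally weakly to $\T$.
\item $\P(o_n\text{ has no neighbour during }[0,1])\to\int e^{-D}\,\de\mu$.
\item $\lim_{M\to\infty}\limsup_{n\to\infty}\E[1\wedge R_{n,M}(o_n)]=0$.
\end{enumerate}
In that case the coupling property holds. Moreover, for every local test function $f$ and $\eps>0$ there is $c>0$ such that, for large $n$,
\begin{equation}\label{eq:conc}
\P\Big(\Big|\frac1n\sum_vf\big(B_n^{d,t}(v)\big)-\E f(\T^{d,t})\Big|>\eps\Big)\le e^{-cn}.
\end{equation}
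\end{thm}

This contains \cite[Theorem 5.1]{DJ}. Indeed, graphical kernels are a.e.\ continuous and satisfy $n^{-2}\sum_{u\ne v}(\kappa\wedge n)(1+\beta)\to\iint h<\infty$, with the summand evaluated at $(x_u,x_v)$. For all but countably many $M$, the part of this sum where $h>M$ then tends to $\iint h\1_{\{h>M\}}$. That part bounds $\E[1\wedge R_{n,M}(o_n)]$, which gives (iv). The random types allowed in \cite{DJ} are handled by conditioning, along subsequences on which the assumed convergences are almost sure.

The extension is strict. Take $x_v=v/n$, $\kappa=(x\vee y)^{-\gamma-1}$ and $\beta=x^{-\gamma\eta}+y^{-\gamma\eta}$, with $0<\gamma<1$ and $1-\gamma\le\gamma\eta<1$. Then $\iint\kappa\beta=\infty$. Still (iv) holds, because $h(x,y)\le C_ry^{-\gamma\eta}$ for $x\ge r>0$.

For independent types, only the local finiteness of the limit is needed.

\begin{thm}[Independent types]\label{thm:iid}
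Let the types be i.i.d.\ with law $\mu$, and let $\kappa,\beta$ be measurable with $D<\infty$ $\mu$-a.e. For all $k,d,t$, the balls around $k$ independent uniform roots, with their exact types, converge in total variation to $k$ independent copies of $\T^{d,t}$.
\end{thm}

Now let $S$ be finite, with $\mu(z)>0$ for all $z$, and fix $k$. Let $\Delta=\Delta_n(d,t)$ be the total variation distance between the $k$ balls and $k$ independent copies of $\T^{d,t}$. This is the smallest failure probability of a coupling. Let $Z_s$ be the number of vertices of $\T^{d,s}$, and put
\[
m=m(d,t)=\E Z_t,\qquad \Xi=Z_t^2+\int_0^tZ_s^2\,\de s,\qquad \delta_n=\sum_{z\in S}|\nu_n(z)-\mu(z)|.
\]
Finally, let $\rho$ be the spectral radius of the matrix $(\kappa(x,y)\mu(y))_{x,y}$.

\begin{thm}[Sharp coupling for finite-type kernels]\label{thm:sharp}
The following hold for all $n,d\ge1$ and $t\ge0$, with constants depending only on $\kappa,\beta,\mu,k$.
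\begin{enumerate}[label=(\alph*)]
\item For arbitrary kernels, $\Delta\le C\big(\E\Xi/n+\delta_n\sqrt m\big)$.
\item If $\kappa$ and $\beta$ are positive and $\rho\ne1$, then
\begin{equation}\label{eq:sharp}
\Delta\asymp1\wedge\Big[\Big(1+\frac td\Big)\frac{m^2}n+\delta_n\sqrt m\Big].
\end{equation}
\item If $\kappa$ and $\beta$ are positive and $\rho=1$, then \eqref{eq:sharp} holds up to factors $Cd^C$. If also $\delta_n=O(n^{-1/2})$, then $\Delta_n(d_n,t_n)\to0$ if and only if $\Xi/n\to0$ in probability.
\end{enumerate}
\end{thm}

Domination by a single-type Poisson tree gives $\E Z_t^2\le(C(1+t))^{2d}$. Hence (a) yields
\[
\Delta\le\frac{(C(1+t))^{2d+1}}n+(C(1+t))^{d/2}\delta_n,
\]
while \cite[Theorem 5.4]{DJ} has the exponent $d+1$ in the second term. For positive kernels and fixed $d$, both of our exponents are optimal by (b) and (c). When $\delta_n\asymp n^{-1/2}$, the range $t=o(n^{1/(2d+2)})$ of \cite{DJ} thus becomes the exact range $t=o(n^{1/(2d+1)})$. We do not determine the exact order of $\Delta$ when $\rho=1$ and $d\to\infty$, nor when the kernels have zeros.

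\begin{cor}[Thresholds for dynamical percolation]\label{cor:perc}
Let $\kappa$ be constant, $\beta=1$ and $|S|=1$.
\begin{enumerate}[label=(\alph*)]
\item If $\kappa>1$ and $t>0$ is fixed, then $\Delta_n(d_n,t)\to0$ if and only if $d_n-d_n^*\to-\infty$, where
\[
d_n^*=\frac{\log n}{2\log\kappa}-\sqrt{\frac{2t\log n}{(\log\kappa)^3}}+\frac{\log\log n}{4\log\kappa}.
\]
\item If $0<\kappa<1$, the whole dynamical component ($d=\infty$) can be coupled w.h.p.\ with $\T$ on $[0,t_n]$ if and only if $t_n-\frac{1-\kappa}{2\kappa}\log n\to-\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{eq:mj} below, $m=\sum_{j\le d}\kappa^jL_j(-t)$, where $L_j$ is the Laguerre polynomial. Perron's formula \cite[Theorem 8.22.3]{Sz} gives $L_j(-t)\asymp j^{-1/4}e^{2\sqrt{tj}}$ for fixed $t>0$. So $m\asymp\kappa^dd^{-1/4}e^{2\sqrt{td}}$ when $\kappa>1$, and (a) follows. For (b), let $d\to\infty$ in \eqref{eq:sharp}. The distances increase to the distance between the components, and $m\to(1-\kappa)^{-1}e^{\kappa t/(1-\kappa)}$.
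\end{proof}

\subsection*{Sketch of Proofs}

The probability that a ball equals a given tree is a product over pairs of vertices. Dividing it by the corresponding probability for a branching process gives a one-sided bound valid for all kernels. This proves the upper bounds and the case of bounded kernels. Unbounded kernels follow because small sets of vertices have small neighbourhoods. The lower bounds detect two discrepancies between ball and tree: cycles, and the wrong proportions of types.

\section{Proofs of Main Results}\label{sec:proofs}

\subsection{The Likelihood of a Ball}

Fix $k,d,t$. A \textbf{history} $\f$ is a family of $k$ finite rooted trees of height at most $d$, carrying the following times. Each vertex has a birth time $b_v\le t$, equal to $0$ at the roots and nondecreasing along lines of descent. The edge from $v$ to its parent has a closing time $c_v\in(b_v,t]\cup\{\infty\}$. Vertices of depth $d$ are \textbf{boundary} vertices, and the others are \textbf{inner}.

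Let $\mathbf T_n$ be the history formed by the balls of $k$ independent growth-and-segmentation trees with type space $V_n$, uniform measure, and kernels $np_{uv}$ and $\beta_{uv}$. We call these types \textbf{labels}. Let $\mathbf B_n$ be the labelled balls of $G^n$ around $k$ independent uniform roots. If the labels of $\f$ are distinct, we identify vertices with labels and set
\[
\Gamma(\f)=\sum_{u\text{ inner}}\sum_{w\in V_n}p_{uw}^2+2\sum_{uv\text{ edge of }\f}p_{uv}+\sum_{\{u,w\}\text{ boundary}}p_{uw}\big(1+\beta_{uw}(t-b_u\vee b_w)\big).
\]

\begin{lem}\label{lem:dens}
For every measurable set $A$ of histories with distinct labels,
\[
\P(\mathbf B_n\in A)\ge\E\big[(1-\Gamma(\mathbf T_n))_+\,;\,\mathbf T_n\in A\big].
\]
\end{lem}

\begin{proof}
Given that the roots are those of $\f$, we have $\mathbf B_n=\f$ if and only if:
\begin{enumerate}[label=(H\arabic*)]
\item Within $[b_u,t]$, each edge from a parent $u$ to a child $v$ is open exactly on $[b_v,c_v)$.
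\item Each other pair $uw$ with $u$ inner is closed throughout $[b_u,t]$.
\item Each pair $uw$ of boundary vertices of the same tree is closed throughout $[b_u\vee b_w,t]$.
\end{enumerate}
These conditions are clearly necessary. Conversely, assume (H1) and (H2). By induction, a time-respecting path from a root is, after $i\le d$ steps, at an already born vertex of the same tree of depth at most $i$. So the vertices and birth times are those of $\f$, and (H1)--(H3) determine the edges.

We compare the densities of $\mathbf B_n$ and $\mathbf T_n$, using Lebesgue measure for the finite closing times and for the birth times that differ from the parent's. Both contain a factor $n^{-k}$ for the roots. For an edge from $u$ to $v$, let $i=\1_{\{b_v>b_u\}}+\1_{\{c_v\le t\}}$, and let $a=c_v\wedge t-b_v$ be the time it spends open. Put $\ell_{uw}=p_{uw}(1+\beta_{uw}(t-b_u))$. The remaining factor of the density of $\mathbf T_n$ is
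\[
\prod_{\text{edges }uv}p_{uv}\beta_{uv}^ie^{-\beta_{uv}a}\ \prod_{u\text{ inner}}\prod_{w\in V_n}e^{-\ell_{uw}}.
\]
In $G^n$ a pair opens at rate $\beta p$ and closes at rate $\beta(1-p)$; we drop the indices. The pairs contribute as follows.
\begin{itemize}
\item A pair in (H1) contributes $p\beta^i(1-p)^ie^{-\beta(1-p)a-\beta p(t-b_u-a)}$. This is at least $(1-p)^2$ times $p\beta^ie^{-\beta a}e^{-\ell_{uv}}$.
\item For a pair in (H2), let $u$ be an inner endpoint with the earliest birth. The contribution is $(1-p)e^{-\beta p(t-b_u)}=(1-p)e^pe^{-\ell_{uw}}\ge(1-p^2)e^{-\ell_{uw}}$.
\item A pair in (H3) contributes at least $1-p(1+\beta(t-b_u\vee b_w))$.
\end{itemize}
No factor $e^{-\ell_{uw}}$ is used twice, and the unused ones are at most $1$. The ratio of the densities is therefore at least $(1-\Gamma)_+$.
\end{proof}

If $h\le M$, then $p_{uv}(1+\beta_{uv})\le M/n$. Defining $Z_s$ and $\Xi$ from all the vertices of the history, we get
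\begin{equation}\label{eq:Gamma}
\Gamma\le C_M\,\Xi/n.
\end{equation}

\subsection{Independent Types}

We prove Theorem \ref{thm:iid}. Fix a history $\f$ with $N$ typed vertices, such that $D(x_u)<\infty$ for all of them. Sum the density of $\mathbf B_n$ found above over the labellings, and integrate out the types of the other $n-N$ vertices. Put
\[
\ell_u(y)=\kappa(x_u,y)\big(1+\beta(x_u,y)(t-b_u)\big),\qquad q_u(y)=(1-p)e^{-\beta(x_u,y)p(t-b_u)},
\]
where $p=1\wedge\kappa(x_u,y)/n$. The ratio to the density of $k$ copies of $\T^{d,t}$ is
\[
L_n(\f)=(1+o(1))\,\frac{n!}{(n-N)!\,n^N}\Big(\int\prod_{u\text{ inner}}q_u\,\de\mu\Big)^{n-N}\exp\Big(\sum_{u\text{ inner}}\int\ell_u\,\de\mu\Big).
\]
The factor $1+o(1)$ comes from the pairs inside $\f$. The function $n(1-\prod_uq_u)$ converges pointwise to the integrable function $\sum_u\ell_u$ and is dominated by it. Hence $L_n\to1$ almost surely under the law of the trees. The total variation distance is $\E(1-L_n)_+$, which tends to $0$.\qed

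\subsection{General Kernels}

We prove Theorem \ref{thm:iff}. We only use levels $M$ with $\mu\otimes\mu(h=M)=0$. The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) hold because the indicator of isolation during $[0,1]$ is continuous.

\subsubsection{Necessity}

Assume (iii). Put $h_M=h\1_{\{h\le M\}}$, and let
\[
D_{n,M}=\frac1n\sum_{v\ne o_n}h_M(x_{o_n},x_v),\qquad D_M(x)=\int h_M(x,y)\,\mu(\de y).
\]
The function $h_M$ is bounded and a.e.\ continuous, and $\nu_n^{\otimes j}\to\mu^{\otimes j}$ for every $j$. So all moments of the bounded variable $D_{n,M}$ converge, and its limit law is that of $D_M$ under $\mu$.

Since $(1-p_{uv})e^{-\beta_{uv}p_{uv}}\le e^{-h(x_u,x_v)/n}$, the probability in (iii) is at most $\E e^{-D_{n,M}-R_{n,M}(o_n)}$. Consequently
\[
\limsup_n\E\big[e^{-D_{n,M}}(1-e^{-R_{n,M}(o_n)})\big]\le\eps_M:=\int(e^{-D_M}-e^{-D})\,\de\mu,
\]
and $\eps_M\to0$ as $M\to\infty$. Splitting according to whether $D_{n,M}<K$ gives
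\[
\limsup_n\E\big[1-e^{-R_{n,M}(o_n)}\big]\le e^K\eps_M+\mu(D\ge K).
\]
Letting $M\to\infty$ and then $K\to\infty$ proves (iv).

\subsubsection{Bounded Kernels}

We next prove the coupling property when $h\le M$. By Skorokhod's representation, there are uniform labels $U_n\in V_n$ with $x_{U_n}\to Y$ almost surely, where $Y$ has law $\mu$.

Build $k$ trees of candidates, of height $d$. Each inner candidate has Poisson$(M)$ immediate children and Poisson$(Mt)$ delayed children, the latter with uniform times in $[0,t]$. Every candidate carries its own copy of $((U_n)_n,Y)$ and its own uniform variable. Use this variable to retain an immediate child with probability $\kappa/M$, and a delayed child with probability $\kappa\beta/M$ provided its time exceeds the birth time of its parent. Evaluating the kernels at the types $x_{U_n}$ produces $\mathbf T_n$ for $n\ge M$. Evaluating them at the types $Y$ produces $k$ copies of $\T^{d,t}$.

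There are finitely many candidates. By a.e.\ continuity, the two sets of decisions agree w.h.p., and the exponential lifetimes can be coupled to agree w.h.p. Also, the labels are w.h.p.\ distinct, and $\Gamma(\mathbf T_n)\to0$ in probability by \eqref{eq:Gamma}. Lemma \ref{lem:dens} then couples $\mathbf T_n$ with $\mathbf B_n$ w.h.p.

\subsubsection{Sufficiency}

Assume (iv). Let $H$ be the graph of the pairs that are open at some time in $[0,t]$. Then $\P(uv\in H)\le(1+t)h(x_u,x_v)/n$, so Lemma \ref{lem:sparse} applies to $H$.

Let $W$ be the set of endpoints of edges of $H$ with $h>M$. By (iv), $\limsup_n\E|W|/n\to0$ as $M\to\infty$. If a root is at $H$-distance more than $d$ from $W$, its ball is unchanged when $\kappa$ is replaced by $\kappa\1_{\{h\le M\}}$. By Lemma \ref{lem:sparse}(a), this fails with arbitrarily small probability for large $M$ and $n$. The finite tree $\T^{d,t}$ is also unchanged for large $M$. The bounded case now gives the coupling property, and hence (i).

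The coupling property also gives $\E f(B_n^{d,t}(o_n))\to\E f(\T^{d,t})$ for local test functions. Marking each pair by its trajectory on $[0,t]$, we obtain \eqref{eq:conc} from Lemma \ref{lem:sparse}(c).\qed

\subsection{Finite-Type Kernels: the Upper Bound}

We turn to Theorem \ref{thm:sharp} and write $\delta=\delta_n$. We may assume that $n\ge\max\kappa$ and $\delta\le\frac12\min\mu$. Otherwise the upper bounds are trivial. So are the lower bounds, since the degree or the type of the root then shows that $\Delta\ge c$.

Expectations refer to the $k$ limiting trees. In this subsection $Z_s$ and $\Xi$ count all their vertices, which affects only the constants. Put $\phi(z)=\nu_n(z)/\mu(z)-1$. Then $|\phi|\le\frac12$ and $\sum_z\phi(z)^2\asymp\delta^2$. The trees built with $\nu_n$ in place of $\mu$ have density $L=e^{X-Y}$ with respect to the limiting trees, where
\[
X=\sum_v\phi(x_v)-\sum_{u\text{ inner}}\int\ell_u\phi\,\de\mu,\qquad Y=\sum_v\big(\phi(x_v)-\log(1+\phi(x_v))\big).
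\]
Reveal the root types, and then reveal the Poisson processes of children progressively, in breadth-first order. This exhibits $X$ as the terminal value of a centred martingale with quadratic variation $Q=\sum_v\phi(x_v)^2$. We have
\begin{equation}\label{eq:XY}
0\le Y\le Q\le C\delta^2Z_t,\qquad\E X^2=\E Q\le C\delta^2m.
\end{equation}

Given their types, the vertices of $\mathbf T_n$ have independent labels, uniform in the type classes. These are distinct with probability at least $1-CZ_t^2/n$. By Lemma \ref{lem:dens} and \eqref{eq:Gamma}, every set $A$ of typed histories satisfies
\begin{equation}\label{eq:minor}
\P(\mathbf B_n\in A)\ge\E[L\chi\,;A],\qquad\chi=(1-C\Xi/n)_+.
\end{equation}
It follows that
\begin{equation}\label{eq:upper}
\Delta\le\E(1-L\chi)_+\le\E\big[1\wedge(|X|+Y)\big]+C\,\E[1\wedge\Xi/n].
\end{equation}
Together with \eqref{eq:XY}, this proves part (a).

\subsection{The Volume of the Limiting Ball}

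For the rest of this section $\kappa$ and $\beta$ are positive, and $k=1$; lower bounds for $k=1$ imply those for all $k$. \emph{When $\rho=1$, we allow the constants $C$ and $1/c$ to grow polynomially in $d$.}

Let $m_j(s)$ be the mean number of vertices of depth $j$ born by time $s$. Summing over the set $I$ of steps at which a birth is delayed gives
\begin{equation}\label{eq:mj}
m_j(s)=\sum_{i=0}^ja_{j,i}\frac{s^i}{i!},\qquad a_{j,i}=\sum_{\substack{I\subset\{1,\dots,j\}\\|I|=i}}\int\prod_{l=1}^j\kappa(z_{l-1},z_l)\prod_{l\in I}\beta(z_{l-1},z_l)\,\de\mu^{\otimes(j+1)}.
\end{equation}
By positivity, fixing the type of the root changes $m_j$ and $m$ by bounded factors only. By the Perron--Frobenius theorem, $m_j(0)\asymp\rho^j$. These two comparisons are uniform in $d$ even when $\rho=1$.

\begin{lem}\label{lem:vol}
\begin{enumerate}[label=(\alph*)]
\item $m(d,s)\ge(s/t)^dm(d,t)$ for $s\le t$, and $\int_0^tm(d,s)\,\de s\le C(1+t/d)m(d,t)$.
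\item If $\rho\ge1$, then $m_d(t)\ge c\,m(d,t)$. If $\rho<1$, then $m(d,1)\le C$, and $m(d,t)\le Cm(d,t-1)$ for $t\ge1$.
\item $\E Z_t^2\le Cm(d,t)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The first claim holds because $m(d,\cdot)$ is a polynomial of degree $d$ with nonnegative coefficients. For $j<d$ we have $\int_0^tm_j\le Cm_{j+1}(t)$, since every vertex acquires children at a rate bounded below. It remains to bound $\int_0^tm_d=\sum_ia_{d,i}t^{i+1}/(i+1)!$. Adding an element to $I$ shows that $(i+1)a_{d,i+1}\ge(d-i)a_{d,i}\min\beta$. So the terms with $i<d/2$ sum to at most $m_d(t)/\min\beta$. The other terms sum to at most $(2t/d)m_d(t)$.

(b) Counting descendants born without delay gives $m_d(t)\ge c\rho^{d-j}m_j(t)$, which proves the first claim.

If $\rho<1$, choose $\alpha$ so large that the self-adjoint operator on $L^2(\mu)$ with kernel $\kappa(1+\beta/\alpha)$ has norm $r<1$. Weighting each vertex $v$ by $e^{-\alpha b_v}$ gives
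\begin{equation}\label{eq:laplace}
m_j(s)\le e^{\alpha s}r^j.
\end{equation}
Thus $m(d,1)\le C$. A vertex born by time $t-1$ has on average at most $C$ children during $(t-1,t]$, and each of them has on average at most $C$ descendants by time $t$. This proves the last claim.

(c) Let $M_j$ be the measure on $[0,t]$ with distribution function $m_j$. Put $g(j,s)=m(d-j,t-s)/m(d,t)$. This function is at most $1$ and is nonincreasing in both variables. Counting the descendants of generation $j$ gives $\int g(j,s)M_j(\de s)\le C$, and therefore
\begin{equation}\label{eq:g}
g(j,s)\,m_j(s)\le C.
\end{equation}

Now sort the ordered pairs of vertices by their last common ancestor $u$. Suppose that the subtree of $u$ has conditional mean size $m'$, given the type, depth and birth time of $u$. As offspring are Poisson, the mean number of pairs attached to $u$ is $1+2(m'-1)+(m'-1)^2=m'^2$. Hence
\[
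\E Z_t^2\le Cm(d,t)^2\,\Sigma,\qquad\Sigma=\sum_{j\le d}\int g(j,s)^2M_j(\de s).
\]
If $\rho\ge1$, then $g(j,s)\le g(j,0)\le C\rho^{-j}$ by \eqref{eq:g}. So $\Sigma\le C\sum_{j\le d}\rho^{-j}$, as required.

Let $\rho<1$ and fix $i\ge1$. For each $j$, the set $\{s:g(j,s)\ge2^{-i}\}$ has $M_j$-measure at most $C2^i$. Since $m_j(s)\ge(cs)^j/j!$, there is $\alpha'$ such that $m_j(\alpha'j)\ge4^j$ for all $j$. Take $j_0=i+C$ with $C$ a large integer. If $j\ge j_0$ and $g(j,s)\ge2^{-i}$, then also $g(j_0,s)\ge2^{-i}$, and \eqref{eq:g} forces $s\le\alpha'j_0$. By \eqref{eq:laplace}, the generations $j\ge C'j_0$ then contribute at most $C$ in total, for a large constant $C'$. Thus
\[
\sum_jM_j\big(g(j,\cdot)\ge2^{-i}\big)\le Ci2^i,\qquad\text{so that}\qquad\Sigma\le C\sum_{i\ge1}4^{-i}\,i2^i\le C.\qedhere
\]
\end{proof}

Put $\Psi=(1+t/d)m^2$. Parts (a) and (c) of the lemma give $\E\Xi\le C\Psi$. This proves the upper bound in \eqref{eq:sharp}, for every $k$.

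\subsection{Finite-Type Kernels: the Lower Bound}

\subsubsection{Cycles}

Let $Z^\partial$ be the number of boundary vertices of $\T^{d,t}$. We claim that, with a constant independent of $d$ even when $\rho=1$,
\begin{equation}\label{eq:cycles}
\E\Big[1\wedge\frac1n\int_0^t\binom{Z_s-1}2\de s\Big]\le C\Delta,\qquad\E\Big[1\wedge\frac1n\binom{Z^\partial}2\Big]\le C\Delta.
\end{equation}
Let $\sigma$ be the first time at which the edges seen so far in the ball of $G^n$ contain a cycle. Then $\P(\sigma\le t)\le\Delta$.

Let $N_s$ be the number of vertices of the ball at time $s$. Before $\sigma$, there are $\binom{N_s-1}2$ pairs in the ball that have not been seen open. Each of them is closed and opens at rate at least $c/n$, thereby creating a cycle. Hence
\[
\P(\sigma\le t)\ge\frac cn\,\E\int_0^{t\wedge\sigma}\binom{N_s-1}2\de s\ge\E\Big[1\wedge\frac cn\int_0^t\binom{N_s-1}2\de s\,;\,\sigma>t\Big].
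\]
The last variable is a function of the ball with values in $[0,1]$. Passing to the tree changes its mean by at most $\Delta$, which gives the first inequality.

For the second, consider the events that the root is that of $\f$ and that (H1) and (H2) hold for $\f$. They are disjoint for different $\f$, and they do not involve pairs of boundary vertices of $\f$. If $\f$ has $z$ boundary vertices, then given this event one such pair is open at time $t$ with probability at least $1-e^{-c\binom z2/n}$. In that case $\sigma\le t$. So $\P(\sigma\le t)$ is at least the mean of $1-e^{-c\binom z2/n}$ on the event that the ball is a history. We pass to the tree as before.

We now deduce that
\begin{equation}\label{eq:lowerPsi}
\Delta\ge c\,(1\wedge\Psi/n).
\end{equation}
Fix a large constant $C_1$. If $m\le C_1$, then $t\le C$ and $\Psi\le C$. The second inequality in \eqref{eq:cycles} gives $\Delta\ge\Delta_n(1,0)\ge c/n$, as needed.

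Let $m>C_1$. By Lemma \ref{lem:vol}(c) and the Paley--Zygmund inequality, $\P(Z_s\ge m(d,s)/2)\ge c$ for every $s$. At $s=t(1-1/(2d))$ we have $m(d,s)\ge m/2$. As $Z$ is nondecreasing, the first inequality in \eqref{eq:cycles} gives $\Delta\ge c(1\wedge tm^2/(dn))$. It remains to show that $\Delta\ge c(1\wedge m^2/n)$, for which we use Lemma \ref{lem:vol}(b).
\begin{itemize}
\item If $\rho<1$, then $t\ge1$ and $m(d,t-1)\ge cm$. We repeat the argument with $s=t-1$.
\item If $\rho\ge1$, then $\E Z^\partial\ge cm$ and $\E(Z^\partial)^2\le Cm^2$. We apply Paley--Zygmund to $Z^\partial$ and use the second inequality in \eqref{eq:cycles}.
\end{itemize}

\subsubsection{Proportions of Types}

By positivity, each type makes up a fraction at least $c$ of the mean size of each generation. So $\E X^2=\E Q\ge c\delta^2m$. The Burkholder--Davis--Gundy inequality and Lemma \ref{lem:vol}(c) give $\E X^4\le C\E Q^2\le C\delta^4m^2$. By H\"older's inequality,
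\[
2\,\E X_+=\E|X|\ge\frac{(\E X^2)^{3/2}}{(\E X^4)^{1/2}}\ge c\delta\sqrt m.
\]
Taking $A=\{L\chi>1\}$ in \eqref{eq:minor} gives $\Delta\ge\E(L\chi-1)_+$. Moreover,
\[
(L\chi-1)_+\ge1\wedge(\log L)_+-2(1-\chi)\ge X_+-X^2-Y-2(1-\chi).
\]
By \eqref{eq:lowerPsi}, $\E(1-\chi)\le C(1\wedge\Psi/n)\le C\Delta$. We obtain $C\Delta\ge c\delta\sqrt m-C\delta^2m$. Hence $\Delta\ge c\delta\sqrt m$ whenever $\delta\sqrt m\le c_1$, for a small constant $c_1$.

Suppose that $\delta\sqrt m>c_1$. Decrease $t$ to $0$, and then $d$ to $1$. This does not increase $\Delta$. The mean $m$ changes continuously in the first stage, and by a bounded factor at each step of the second. Either we meet parameters with $c\le\delta\sqrt m\le c_1$, or else $\delta\ge c$ and the type of the root gives $\Delta\ge\delta/2$. In both cases $\Delta\ge c$. With \eqref{eq:lowerPsi}, this proves (b) and the first claim of (c).

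\subsection{The Critical Threshold}

Let $\rho=1$ and $\delta_n=O(n^{-1/2})$. Suppose that $\Xi/n\to0$ in probability. Then $Y$ and $Q$ tend to $0$ in probability by \eqref{eq:XY}. Stopping the martingale when its quadratic variation exceeds $\eps$ leaves a second moment at most $\eps+C\delta_n^2$. So $X\to0$ in probability, and $\Delta\to0$ by \eqref{eq:upper}.

Conversely, suppose that $\Delta\to0$. Since $\P(Z_1\ge3)$ is bounded below uniformly in $d$, \eqref{eq:cycles} gives $t/n\to0$. As $z^2\le9\binom{z-1}2+4$ for integers $z\ge1$, it also gives $\frac1n\int_0^tZ_s^2\,\de s\to0$ in probability.

The tree $\T$ at time $0$ is critical, hence finite. So $Z_0$ is tight uniformly in $d$, and $Z_{(t-\eps)_+}^2/n\to0$ in probability for each $\eps>0$. Let $E_\eps$ be the event that $\T$ has no birth during $(0,\eps]$. Then $\P(E_\eps)\to1$ as $\eps\to0$. Given the initial tree and $E_\eps$, the process $(Z_{\eps+s})_{s\ge0}$ has the law of $(Z_s)_{s\ge0}$ given the same initial tree. Therefore, for every $a$,
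\[
\P(Z_t>a)\le\P(Z_{(t-\eps)_+}>a)+\P(E_\eps^c).
\]
It follows that $Z_t^2/n\to0$ in probability, which completes the proof of Theorem \ref{thm:sharp}.\qed

\section{Application to the Contact Process}\label{sec:cp}

Let $S=(0,1]$ with Lebesgue measure, and $x_v=v/n$. We assume:
\begin{enumerate}[label=(C\arabic*)]
\item $\kappa$ and $\beta$ are continuous on $S^2$, and bounded away from $0$ on $S\times[r,1]$ for each $r>0$.
\item $\lim_{M\to\infty}\limsup_nn^{-2}\sum_{u\ne v}\kappa(x_u,x_v)\1_{\{\kappa(x_u,x_v)>M\}}=0$.
\item $\min_{u\ne v}\beta_{uv}\ge e^{-o(n)}$.
\end{enumerate}
The models of \cite{JLM} and \cite[Section 8]{DJ} have $\beta=b(x^{-\gamma\eta}+y^{-\gamma\eta})$, with $\kappa/a$ one of
\[
(xy)^{-\gamma},\qquad(x\wedge y)^{-\gamma}(x\vee y)^{\gamma-1},\qquad(x\wedge y)^{-\gamma},\qquad(x\vee y)^{-\gamma-1}.
\]
They satisfy (C1)--(C3) for all $a,b>0$, $\gamma\in(0,1)$ and $\eta\in\mathbb R$. In particular, (C2) holds because these kernels $\kappa$ are integrable and nonincreasing in each variable. Dynamical percolation is also covered.

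Each vertex carries recovery marks at rate $1$, and each ordered pair carries arrows at rate $\lambda>0$. An arrow is \textbf{effective} if its edge is open at that time. An \textbf{infection path} runs forward in time, uses finitely many effective arrows and avoids recovery marks. Let $\xi_s$ be the infected set in $G^n$ started from $V_n$, and let $T_{\rm ext}$ be its extinction time. Let $\zeta_s$ be the infected set in $\T$ started from the root, and put
\[
\theta=\P(\zeta_s\ne\emptyset\text{ for all }s).
\]
This definition makes sense even when $\T$ is not locally finite, as happens for large $\eta$.

\begin{thm}[Survival on the limit is equivalent to metastability]\label{thm:cp}
Assume (C1)--(C3), and let $\lambda>0$.
\begin{enumerate}[label=(\alph*)]
\item If $\theta=0$, then $\E T_{\rm ext}\le e^{o(n)}$.
\item If $\theta>0$, there are $c,C>0$ such that $\P(T_{\rm ext}>e^{cn})\ge1-e^{-cn}$ and $\E T_{\rm ext}\le e^{Cn}$ for large $n$. Moreover, $|\xi_{t_n}|/n\to\theta$ in probability whenever $t_n\to\infty$ and $t_n\le e^{cn}$.
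\end{enumerate}
\end{thm}

This proves \cite[Conjecture 8.2]{DJ} for all values of the parameters. We do not treat its vertex-updating variant.

We use three facts throughout.
\begin{itemize}
\item By stationarity, $|\xi_s|$ is stochastically nonincreasing in $s$. By reversibility, time may be reversed in the graphical construction.
\item Let $H_T$ be the graph of the pairs carrying an effective arrow in $[0,T]$. Then $\P(uv\in H_T)\le2\lambda Tp_{uv}$, so Lemma \ref{lem:sparse} applies to $H_T$ by (C2).
\item The \textbf{$M$-restricted} model keeps only the edges with both types at least $1/M$. It has bounded $h$, so Theorem \ref{thm:iff} applies to it.
\end{itemize}

\subsection{Upper Bounds on the Density and the Extinction Time}\label{sec:ext}

We first show that
\begin{equation}\label{eq:densup}
\lim_{T\to\infty}\limsup_n\E|\xi_T|/n\le\theta.
\end{equation}
By time reversal, $\E|\xi_T|/n$ is the probability that the process started from $o_n$ is alive at time $T$. Let $E$ be the event that the $M$-restricted process from the root dies by time $T$, having infected at most $K$ vertices.

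On the tree, start the recovery clock of each vertex at its first infection. These clocks are independent. If more than $K$ vertices are infected and the process dies by time $T$, then each of the first $K$ clocks rings within time $T$. Hence
\[
\P(E)\ge\P(\zeta_T=\emptyset)-(1-e^{-T})^K.
\]
The event $E$ depends only on the ball of radius $K$ and its marks, so the same bound holds asymptotically in $G^n$. On $E$ the unrestricted process also dies, unless $o_n$ is within $H_T$-distance $K$ of a vertex of type below $1/M$. By Lemma \ref{lem:sparse}(a), this has small probability for large $M$. Letting $M$, then $K$, then $T$ tend to infinity proves \eqref{eq:densup}.

Next, condition on the graph process and on $\xi_T$. Consider the event that, during $[T,T+1]$, every vertex of $\xi_T$ receives a recovery mark and sends no effective arrow. It forces extinction. By Jensen's inequality,
\[
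q:=\P(\xi_{T+1}=\emptyset)\ge\exp\Big(-\E|\xi_T|-\lambda\int_T^{T+1}\E\sum_{u\in\xi_T}\deg_s(u)\,\de s\Big).
\]
Separate the pairs with $\kappa>M$, and apply Cauchy--Schwarz to the others. This gives
\[
\E\sum_{u\in\xi_T}\deg_s(u)\le\frac1n\sum_{u\ne v}\kappa(x_u,x_v)\1_{\{\kappa(x_u,x_v)>M\}}+\sqrt{n(M+M^2)\,\E|\xi_T|}.
\]
By (C2), we always have $q\ge e^{-Cn}$. If $\theta=0$, then by \eqref{eq:densup}, for each $\eps>0$ there is $T$ such that $q\ge e^{-\eps n}$ for large $n$.

Now repeat the following cycle. Wait until every pair has been updated, which takes mean time at most $(1+2\log n)/\min\beta_{uv}=e^{o(n)}$. Then check whether a process started from $V_n$ at that moment dies within time $T+1$. The cycles are i.i.d., each succeeds with probability $q$, and a success kills $\xi$. So $\E T_{\rm ext}\le e^{o(n)}/q$. This proves (a) and the upper bound on $\E T_{\rm ext}$ in (b).

\subsection{Growth on the Tree}

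From now on $\theta>0$. Let $\theta(y)$ be the survival probability when the root has type $y$. Fix an interval $U=[r,1]$ with $r>0$ on which $\theta(y)$ has a positive average $\bar\theta$. A vertex with type in $U$ is called a $U$-vertex.

\begin{lem}\label{lem:tree}
For every $K$, $\liminf_{T\to\infty}\P(\zeta_T\text{ contains at least }K\text{ $U$-vertices})\ge\theta$.
\end{lem}

\begin{proof}
We first record a stationarity property. At a time $s\ge b_v$, the children of $v$ whose edges are open have type intensity
\[
\kappa\Big(e^{-\beta(s-b_v)}+\int_{b_v}^s\beta e^{-\beta(s-s')}\de s'\Big)=\kappa,
\]
and their residual lifetimes are exponential. By induction on the depth, the part of the subtree of $v$ reachable from $(v,s)$ is a time-shifted copy of $\T$ with root type $x_v$.

Condition on the past up to time $s$. On $\{\zeta_s\ne\emptyset\}$, choose $u\in\zeta_s$. Call a child of $u$ \emph{fresh} if it is a $U$-vertex, is born in $(s,s+\frac12]$, and receives an effective arrow from $u$ within time $\frac12$ of its birth. The types of the fresh children form a Poisson process on $U$ with intensity
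\[
\frac12\,\kappa\beta\,\frac{\lambda}{\lambda+\beta}\big(1-e^{-(\lambda+\beta)/2}\big)\ge c,
\]
by (C1), whatever the type of $u$. Thin it to intensity exactly $c$.

With conditional probability at least $c'>0$, there is a fresh child and neither it nor $u$ has a recovery mark in $[s,s+1]$. Consequently, if the root has type $y$, then for every $T\ge1$ the set $\zeta_T$ contains a $U$-vertex with probability at least $c'\theta(y)$.

Fix $N$. With a conditional probability bounded below in terms of $N$ only, $u$ has at least $N$ fresh children and no recovery mark in $[s,s+1]$. On survival, this happens at some first integer time $\sigma$. Pick $N$ of these children at random. Their types are independent and uniform on $U$, and the event $\{\sigma=s\}$ reveals nothing further about their subtrees. By stationarity, they start independent contact processes in disjoint copies of $\T$. On $\{\sigma\le T-2\}$, the number of $U$-vertices in $\zeta_T$ therefore dominates a Binomial$(N,c'\bar\theta)$ variable. Let $T\to\infty$ and then $N\to\infty$.
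\end{proof}

\begin{lem}\label{lem:back}
For all $K$ and $\eps>0$ there are $T,J',c$ such that, for large $n$, the following holds with probability at least $1-e^{-cn}$. At least $(\theta-\eps)n$ vertices $w$ can be assigned a set $A_w$ of $K$ $U$-vertices, each joined by an infection path from time $0$ to $(w,T)$, so that no vertex lies in more than $J'$ of these sets.
\end{lem}

\begin{proof}
By Lemma \ref{lem:tree} and monotone convergence, there are $T,M,d$ with the following property. With probability more than $\theta-\eps/3$, the root of the $M$-restricted tree infects $K$ $U$-vertices at time $T$ through paths with at most $d$ arrows.

Call $w\in V_n$ \emph{good} if $K$ $U$-vertices reach $(w,T)$ from time $0$ through paths with at most $d$ arrows, and if $w$ is $(J,d)$-regular in $H_T$ in the sense of the Appendix. By the coupling property, time reversal and Lemma \ref{lem:sparse}(b), the expected number of good vertices exceeds $(\theta-2\eps/3)n$ for large $J$ and $n$. Goodness depends only on the recovery marks and effective arrows within $H_T$-distance $d+1$. So Lemma \ref{lem:sparse}(c) gives the probability bound. By \eqref{eq:count}, we may take $J'=J^{d+1}$.
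\end{proof}

\subsection{Independent Seeds}

The infected set is correlated with the graph, so Lemma \ref{lem:back} cannot be applied to it directly. We get around this with edges that open, transmit the infection and are then resampled.

\begin{lem}\label{lem:seed}
There are $\pi,c>0$ such that the following holds for every $s$ and large $n$. There is a $\sigma$-field $\mathcal G$ containing the past up to time $s$, and the graph and marks from time $s+3$ on, with this property. On $\{|\xi_s|\ge\theta n/2\}$, outside an event of $\mathcal G$ of probability at most $e^{-cn}$, the set $\xi_{s+3}$ contains a random set of \textbf{seeds} in which, given $\mathcal G$, each $U$-vertex lies independently with probability at least $\pi$.
\end{lem}

\begin{proof}
Let $A$ be the set of vertices of $\xi_s$ without a recovery mark in $[s,s+2]$. Let $F$ be the set of pairs updated during $[s+2,s+3]$. Let $\mathcal G$ be generated by:
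\begin{itemize}
\item the past up to time $s$, and the set $A$;
\item all update times and outcomes from time $s+2$ on, and all updates of pairs outside $F$;
\item all arrows and recovery marks from time $s+3$ on.
\end{itemize}
This determines the graph from time $s+3$ on. Given $\mathcal G$, the updates and arrows during $(s,s+2)$ of the pairs in $F$ keep their original law.

For a $U$-vertex $v$, let $F_v=\{u\in A\setminus\{v\}:uv\in F\}$. By (C1), given the past, each $u\in\xi_s\setminus\{v\}$ belongs to $F_v$ independently with probability bounded below. By Chernoff's bound and a union bound, $|F_v|\ge cn$ for all $U$-vertices $v$, outside an event of probability $e^{-cn}$.

A $U$-vertex in $A$ is a seed if it has no recovery mark in $[s+2,s+3]$. This has conditional probability $e^{-1}$. A $U$-vertex $v\notin A$ is a seed if both of the following hold.
\begin{enumerate}[label=(\arabic*)]
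\item It has no recovery mark in $[s+1,s+3]$.
\item For some $u\in F_v$, the pair $uv$ is updated in $(s,s+1)$, and the first arrow from $u$ to $v$ after time $s+1$ comes before $s+2$ and is effective.
\end{enumerate}
Event (1) has conditional probability at least $(1-e^{-1})e^{-2}$, even when $v\in\xi_s\setminus A$. In (2), each $u$ succeeds independently with conditional probability $(1-e^{-\beta_{uv}})(1-e^{-\lambda})p_{uv}\ge c/n$. So (2) has conditional probability bounded below, and it is independent of (1). Different vertices $v$ use disjoint sets of pairs and recovery marks, and every seed is infected at time $s+3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cp}(b)]
Let $\eps>0$, and choose $K$ with $(1-\pi)^K\le\eps$. Apply Lemma \ref{lem:seed} on $[s,s+3]$, and Lemma \ref{lem:back} on $[s+3,s+3+T]$. The sets $A_w$ may be chosen $\mathcal G$-measurably. If $A_w$ contains a seed, then $w\in\xi_{s+3+T}$.

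Outside the exceptional events, the number of such $w$ has conditional mean at least $(\theta-2\eps)n$. It changes by at most $J'$ when one seed is changed. By the bounded differences inequality, there is $c_\eps>0$ such that, with $T_\eps=T+3$,
\begin{equation}\label{eq:step}
\P\big(|\xi_s|\ge\theta n/2,\ |\xi_{s+T_\eps}|<(\theta-3\eps)n\big)\le e^{-c_\eps n}\qquad\text{for all }s\ge0\text{ and large }n.
\end{equation}

Take first $\eps=\theta/6$ and iterate \eqref{eq:step} from $s=0$. By stochastic monotonicity in time, there is $c>0$ such that $\P(|\xi_s|<\theta n/2)\le e^{-cn}$ for all $s\le e^{cn}$ and large $n$. This gives the lower bound on $T_{\rm ext}$.

Now let $t_n\to\infty$ with $t_n\le e^{cn}$. For any $\eps>0$, applying \eqref{eq:step} at $s=t_n-T_\eps$ shows that $|\xi_{t_n}|\ge(\theta-3\eps)n$ w.h.p. On the other hand, \eqref{eq:densup} and monotonicity give $\limsup_n\E|\xi_{t_n}|/n\le\theta$. These two bounds imply that $|\xi_{t_n}|/n\to\theta$ in probability.
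\end{proof}

\appendix
\section{Sparse Graphs with Independent Edges}

Give the vertices and the pairs of $V_n$ independent marks. The mark of a pair may be void, and $H$ is the graph of the non-void pairs. Suppose that $\P(uv\in H)\le q_{uv}=q_{vu}$, where
\begin{equation}\label{eq:hyp}
\lim_{M\to\infty}\limsup_n\frac1n\sum_u\Big(1\wedge\sum_{v\ne u}q_{uv}\1_{\{nq_{uv}>M\}}\Big)=0.
\end{equation}
Write $N^d(A)$ for the set of vertices within distance $d$ of $A$. For $J\ge2$, call $v$ \textbf{$(J,d)$-regular} if all vertices within distance $d$ of $v$ have degree at most $J$. Counting paths through vertices of degree at most $J$ shows that
\begin{equation}\label{eq:count}
\text{at most $J^{d+1}$ regular vertices lie within distance $d$ of any given vertex.}
\end{equation}

\begin{lem}\label{lem:sparse}
Fix $d$ and $\eps>0$. There are $\eps',J,c>0$ such that the following hold for large $n$.
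\begin{enumerate}[label=(\alph*)]
\item Every random set $A$ with $\E|A|\le\eps'n$ satisfies $\E|N^d(A)|\le\eps n$, however $A$ depends on $H$.
\item The expected number of vertices that are not $(J,d)$-regular is at most $\eps n$.
\item If each $f_v\in[0,1]$ is a function of the marked subgraph induced by $N^d(\{v\})$, then
\[
\P\Big(\Big|\sum_v(f_v-\E f_v)\Big|>\eps n\Big)\le e^{-cn}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Call a pair heavy if $nq_{uv}>M$. Let $H^M$ be obtained by voiding the heavy pairs, and let $W$ be the set of endpoints of heavy edges of $H$. By \eqref{eq:hyp}, $\limsup_n\E|W|/n\to0$ as $M\to\infty$.

(a) Degrees in $H^M$ have second moment at most $M+M^2$. By Cauchy--Schwarz,
\[
\E|N^1(A)|\le\E|A|+\E|W|+\sqrt{n(M+M^2)\,\E|A|}.
\]
Choosing $M$ and then $\eps'$ proves the case $d=1$. The general case follows by iteration.

(b) The expected number of vertices of degree above $J$ is at most $\E|W|+Mn/J$. Apply (a) to this set.

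(c) Choose $J$ as in (b), and then $M$ such that $J^{d+1}\E|W|\le\eps n$. Let $g_v$ be the indicator that $v$ is $(J,d)$-regular in $H^M$, and let $f_v^M$ be $f_v$ evaluated in $H^M$. Put $F=\sum_vg_vf_v^M$ and $F'=\sum_vg_v$. Regularity in $H$ implies regularity in $H^M$, so $\E(n-F')\le\eps n$. By \eqref{eq:count},
\begin{equation}\label{eq:err}
\Big|\sum_vf_v-F\Big|\le(n-F')+J^{d+1}|W|.
\end{equation}

Change the mark of one vertex or pair. The term of $v$ in $F$ or $F'$ can change only if, in one of the two configurations, $v$ is regular and within distance $d$ of that vertex or pair. So $F$ and $F'$ change by at most $b=4J^{d+1}$.

Reveal the marks one at a time. The Doob martingales of $F$ and $F'$ have increments bounded by $b$. Comparing with the void mark shows that a pair contributes conditional variance at most $b^2M/n$. The total conditional variance is thus at most $\sigma^2=b^2(M+1)n$. Freedman's inequality \cite{Fr} bounds the probability of a deviation $x$ by $2\exp(-x^2/(2\sigma^2+2bx))$. Hence $F$ and $F'$ are within $\eps n$ of their means, outside an event of probability $e^{-cn}$.

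Finally, $|W|\le W^++W^-$, where $W^+$ and $W^-$ count the vertices with a heavy edge to a larger and to a smaller vertex respectively. Each is a sum of $n$ independent indicators, with mean at most $\E|W|$. By Hoeffding's inequality, $J^{d+1}|W|\le3\eps n$ outside an event of probability $e^{-cn}$. Applying \eqref{eq:err} both pointwise and in expectation proves (c) with $8\eps$ in place of $\eps$, which suffices.
\end{proof}

\end{document}
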